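\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Commuting involutions on an almost flat manifold bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost flat manifolds are now known to be boundaries. We determine the finite groups whose smooth actions on almost flat manifolds always extend over some null-bordism: they are exactly the elementary abelian $2$-groups. For isometric actions on flat manifolds they are exactly the $2$-groups. The proofs use bundles over real Bott manifolds, translations of order two, and a rotation of order four of the Heisenberg group.
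\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost flat manifold} is a closed manifold carrying metrics of diameter one with arbitrarily small sectional curvature. We always take it to be connected and of positive dimension. By the theorems of Gromov \cite{Gr} and Ruh \cite{Ru}, the almost flat manifolds are, up to diffeomorphism, the \emph{infranilmanifolds} $M=\Gamma\bs L$. Here $L$ is a simply connected nilpotent Lie group, and $\Gamma$ is a torsion-free subgroup of $L\rtimes\Aut(L)$ such that $N=\Gamma\cap L$ is a lattice in $L$ and has finite index in $\Gamma$. The finite group $G=\Gamma/N\subset\Aut(L)$ is the \emph{holonomy group}. An action on $M$ is \emph{affine} if each of its transformations lifts to an element of $L\rtimes\Aut(L)$.

Farrell and Zdravkovska \cite{FZ}, and also Yau \cite{Ya}, conjectured that these manifolds are boundaries. The flat case is a theorem of Hamrick and Royster \cite{HR}, which followed work of Gordon \cite{Go}. Farrell and Zdravkovska treated holonomy groups which have order two or act faithfully on the center of $L$. Davis and Fang \cite{DF} proved the conjecture when a Sylow $2$-subgroup of $G$ is cyclic or generalized quaternion, and other cases are in \cite{Up} and \cite{HHZ}. Very recently Han, Huang, Liu, Qian, Tang and Wan \cite[Theorem 1.1]{H+} proved it in general: \emph{every almost flat manifold is the boundary of a compact smooth manifold.}

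This paper asks whether the null-bordism can be chosen to retain the symmetries of $M$. Say that a smooth action of a finite group $H$ on a closed manifold $M$ \emph{bounds} if $M$ is equivariantly diffeomorphic to the boundary of a compact smooth $H$-manifold. No condition is placed on orientations or isotropy groups. This is much more than asking that $M$ be a boundary, since every fixed set must then bound together with its normal bundle. Our main result decides the question for every finite group.

\begin{theorem}\label{main}
The following conditions on a finite group $H$ are equivalent.
\begin{enumerate}
\item Every smooth action of $H$ on an almost flat manifold bounds.
\item Every effective affine action of $H$ on an infranilmanifold bounds.
\item $H\cong(\Z/2)^k$ for some $k\geq0$.
\end{enumerate}
\end{theorem}

Thus any finite set of commuting smooth involutions on an almost flat manifold extends to a set of commuting involutions on a null-bordism. The holonomy group is arbitrary, and the involutions need not be affine. The case $k=0$ is the theorem of \cite{H+} quoted above. We use that theorem to prove that (iii) implies (i), and nowhere else.

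\begin{corollary}\label{fixedcor}
Let $(\Z/2)^k$ act smoothly on an almost flat manifold. For each $d$, the $d$-dimensional part of the fixed set bounds together with its equivariant normal bundle. In particular, each representation occurs at an even number of isolated fixed points.
\end{corollary}

Elements of odd order are easily seen to obstruct bounding, already on tori. The obstruction coming from elements of order four is less obvious. It appears on an almost flat $4$-manifold whose holonomy group is the Klein $4$-group, but it never appears for isometries of a flat manifold. This last fact is a case of our second theorem. An ideal $\fu$ of the Lie algebra $\fl$ of $L$ is \emph{rational} if $N\cap\exp\fu$ is a lattice in $\exp\fu$.

\begin{theorem}\label{ideal}
Let a finite group $H$ act affinely on an infranilmanifold $M=\Gamma\bs L$, and assume that all isotropy groups are $2$-groups. Suppose that the holonomy group acts faithfully on a nonzero rational abelian ideal $\fu\subset\fl$ which is invariant under the linear parts of all lifts of elements of $H$. Then the action bounds.
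\end{theorem}

Such an ideal exists if $M$ is flat, or if $G$ acts faithfully on the center of $L$. It also exists if all the linear parts have order at most two (Remark \ref{diag}). In the flat case we obtain the sharp equivariant form of the theorem of Hamrick and Royster.

\begin{corollary}\label{flat}
A finite group $H$ is a $2$-group if and only if every isometric action of $H$ on a closed connected flat manifold of positive dimension bounds.
\end{corollary}

Section \ref{elem} proves the positive part of Theorem \ref{main} by computing equivariant characteristic numbers on bundles over real Bott manifolds. For one involution this is in essence Boardman's method of detecting an involution by iterated mapping tori \cite{Bo}. Section \ref{two} proves Theorem \ref{ideal} by the method of successive translational involutions of \cite{Go,HR,FZ}. We carry the group $H$ through the construction and allow translations which are not central. Section \ref{examples} contains the counterexamples. A circle bundle over a torus with a symmetry of order four also occurs in \cite[Theorem 1.6]{H+}, where it shows that a holonomy covering need not extend over an oriented null-bordism.

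\section{Actions of elementary abelian 2-groups bound}\label{elem}

All actions are smooth, and cohomology has coefficients in $\F_2$. We begin with the standard obstruction to bounding.

\begin{lemma}\label{fixed}
Suppose that an action of a finite group $H$ on $M$ bounds. Let $F$ be the union of the $d$-dimensional components of $M^H$, with normal bundle $\nu$. Then $F$ is the boundary of a compact manifold over which $\nu$ extends as an $H$-vector bundle. In particular, every polynomial of degree $d$ in the Stiefel--Whitney classes of $F$ and $\nu$ vanishes on $[F]$.
\end{lemma}

\begin{proof}
Let $M=\partial W$ equivariantly, and choose an invariant collar. The union of the $(d+1)$-dimensional components of $W^H$ has boundary $F$, and its normal bundle in $W$ restricts to $\nu$.
\end{proof}

Let $\mu$ be a real line bundle over a closed $e$-manifold $B$, and let $x$ be the first Stiefel--Whitney class of the tautological line bundle over $P(\mu\oplus\R)$. Then $x^2=x\,w_1(\mu)$, and $x$ is nonzero on each fiber. Therefore
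\begin{equation}\label{proj}
x^{e+1}[P(\mu\oplus\R)]=w_1(\mu)^e[B].
\end{equation}

\begin{lemma}\label{bott}
For each $d\ge0$ there are a closed connected flat $d$-manifold $B_d$ and a class $z_d\in H^1(B_d)$ with $z_d^d[B_d]=1$.
\end{lemma}

\begin{proof}
We use the usual real Bott tower. Let $\lambda_0$ be the trivial line bundle over a point $B_0$. Put $B_{d+1}=P(\lambda_d\oplus\R)$, let $\lambda_{d+1}$ be its tautological bundle, and set $z_d=w_1(\lambda_d)$. The evaluation follows from \eqref{proj}. If $\wt B_d$ is the double covering given by $z_d$, then $B_{d+1}$ is the quotient of $\wt B_d\times\R P^1$ by the product of the deck transformation and a reflection. By induction it is flat.
\end{proof}

Now let $H=(\Z/2)^k$ act on a closed $n$-manifold $M$. Let $\pi\colon EH\times_HM\to BH$ be the Borel fibration and $T_H=EH\times_HTM$ its vertical tangent bundle. For a monomial $w_J$ of degree $|J|$ in the Stiefel--Whitney classes, integration along the fiber gives the \emph{equivariant Stiefel--Whitney number}
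\[
\kappa_J=\pi_!\,w_J(T_H)\in H^{|J|-n}(BH).
\]
A theorem of tom Dieck \cite{tD} (see also \cite{LW}) states that \emph{an action of $(\Z/2)^k$ on a closed manifold bounds if and only if $\kappa_J=0$ for all $J$.}

We also use the fact that a finitely generated, torsion-free, virtually nilpotent group is the fundamental group of an infranilmanifold \cite[Chapter 3]{De}.

\begin{lemma}\label{cover}
If a closed connected smooth manifold $Z$ is finitely covered by an almost flat manifold, then all its Stiefel--Whitney numbers vanish.
\end{lemma}

\begin{proof}
The manifold $Z$ is aspherical, so $\pi_1Z$ is torsion-free. This group is also finitely generated and virtually nilpotent. Hence $Z$ is homotopy equivalent to an infranilmanifold, which is a boundary by \cite[Theorem 1.1]{H+}. By Wu's formula, Stiefel--Whitney numbers are homotopy invariants.
\end{proof}

\begin{theorem}\label{positive}
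Every smooth action of $H=(\Z/2)^k$ on an almost flat manifold $M$ bounds.
\end{theorem}

\begin{proof}
We show that $\kappa_J=0$ by induction on $|J|$. This is clear if $|J|<n=\dim M$. Write $H^*(BH)=\F_2[u_1,\dots,u_k]$, and fix $d_1,\dots,d_k\geq0$ with sum $|J|-n$. Put
\[
B=B_{d_1}\times\dots\times B_{d_k},
\]
and choose $f\colon B\to BH$ so that $f^*u_i$ is the class $z_{d_i}$ of the $i$-th factor. By Lemma \ref{bott}, the number $f^*\kappa_J[B]$ is the coefficient of $u_1^{d_1}\cdots u_k^{d_k}$ in $\kappa_J$.

Let $\wt B\to B$ be the principal $H$-bundle classified by $f$, and let
\[
\rho\colon Z=\wt B\times_HM\longrightarrow B
\]
be the associated bundle. It is the pullback of the Borel fibration along $f$. Each component of $\wt B$ is flat, so $Z$ is finitely covered by the product of a torus and $M$. Lemma \ref{cover} gives $w_J(TZ)[Z]=0$.

Write $TZ=T_v\oplus\rho^*TB$, where $T_v$ is the vertical tangent bundle. The Whitney formula gives
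\[
w_J(TZ)=w_J(T_v)+\sum_{|I|<|J|}w_I(T_v)\,\rho^*b_I
\]
for some classes $b_I\in H^*(B)$. Integrating along the fiber and using the inductive hypothesis, we find
\[
0=w_J(TZ)[Z]=f^*\kappa_J[B]+\sum_{|I|<|J|}(f^*\kappa_I\cdot b_I)[B]=f^*\kappa_J[B].
\]
So every coefficient of $\kappa_J$ is zero. The action bounds by tom Dieck's theorem.
\end{proof}

Corollary \ref{fixedcor} follows from Theorem \ref{positive} and Lemma \ref{fixed}.

\section{Actions of 2-groups with a faithful abelian ideal bound}\label{two}

Characteristic numbers do not detect equivariant bordism for general $2$-groups \cite{BD}, so in this section we construct the null-bordism directly.

Assume the hypotheses of Theorem \ref{ideal}, and let $X=N\bs L$, so that $M=X/G$. Affine lifts of elements of $H$ normalize $N$, and hence descend to $X$. Let $Q$ be the group of pairs consisting of an element of $H$ and a lift of its action to $X$. There is an exact sequence
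\[
1\to G\to Q\to H\to1.
\]
Since $G$ acts freely, the isotropy groups of $Q$ on $X$ embed in those of $H$ on $M$, and are therefore $2$-groups.

The group $L$ acts on $X$ on the right. Each $q\in Q$ has a linear part $q_*\in\Aut(L)=\Aut(\fl)$, characterized by
\begin{equation}\label{affine}
q(xl)=(qx)\,q_*(l)\qquad(x\in X,\ l\in L).
\end{equation}
Differentiating the right action thus identifies $TX$ equivariantly with $X\times\fl$, as in \cite[Lemma 2.4]{DF}.

\begin{definition}
Let $C$ be a subgroup of $Q$. A compact $C$-manifold is \emph{admissible} if $G\cap C$ acts freely on it. A closed $C$-manifold \emph{bounds admissibly} if it is the boundary of an admissible one.
\end{definition}

Because $G$ is normal, the induction $C\times_{C'}(-)$ from a subgroup $C'\subset C$ preserves admissibility. If $X=\partial W$ for an admissible $Q$-manifold $W$, then $M$ is the boundary of the $H$-manifold $W/G$. So it suffices to show that $X$ bounds admissibly. We first reduce to a Sylow subgroup.

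\begin{lemma}\label{sylow}
Let $Y$ be a closed admissible $Q$-manifold whose isotropy groups are $2$-groups, and let $S$ be a Sylow $2$-subgroup of $Q$. If $Y$ bounds admissibly as an $S$-manifold, then it does so as a $Q$-manifold.
\end{lemma}

\begin{proof}
Let $D$ be the $Q$-set $Q/S\sqcup\{\mathrm{pt}\}$. It has even cardinality, so $|D^K|$ is even for every $2$-subgroup $K$. The manifold $Q/S\times Y\cong Q\times_SY$ bounds admissibly. Hence $D\times Y$ is admissibly bordant to $Y$, and so is $D^r\times Y$ for every $r$. It is now enough to prove the following assertion and apply it repeatedly.

\emph{Let $Y'$ be a closed admissible $Q$-manifold whose isotropy groups are $2$-groups of order at most $2^j$. Then $D\times Y'$ is admissibly bordant to a manifold whose isotropy groups are $2$-groups of order less than $2^j$.} For $j=0$ this last manifold is empty.

Let $\Sigma\subset Y'$ be the set of points with isotropy group of order $2^j$. It is the disjoint union of the fixed sets of the subgroups of that order. Thus $\Sigma$ is a closed submanifold, and $\Sigma\to\Sigma/Q$ is a covering of closed manifolds. The corresponding subset of $D\times Y'$ is
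\[
\Sigma'=\{(\delta,y)\mid y\in\Sigma,\ \delta\in D^{Q_y}\}.
\]
The map $f\colon\Sigma'/Q\to\Sigma/Q$ is a covering of even degree over each component, and $\Sigma'$ is the pullback of $\Sigma$ along $f$. The tangent bundle of $\Sigma'/Q$ is also pulled back along $f$, so all Stiefel--Whitney numbers of the map $f$ vanish. By \cite[Theorem 17.2]{CF}, $f$ extends over a compact manifold with boundary $\Sigma'/Q$.

Pull back $\Sigma$ and its normal bundle along this extension. We obtain a $Q$-manifold with boundary $\Sigma'$, and a $Q$-vector bundle over it which extends the normal bundle of $\Sigma'$ in $D\times Y'$. Attach its disk bundle to $D\times Y'\times[0,1]$ along a tubular neighborhood of $\Sigma'\times\{1\}$, and smooth the corners. Every isotropy group of this bordism is contained in one of $Y'$, so the bordism is admissible. A nonzero normal vector to $\Sigma$ has isotropy group of order less than $2^j$, so the new end is as required.
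\end{proof}

The next lemma is the cylinder construction of Conner and Floyd, in the form used in \cite[Lemma 2.5]{DF} and \cite[Proposition 3.1]{H+}, with an additional group acting.

\begin{lemma}\label{cylinder}
Let $Y$ be a closed admissible $C$-manifold with an involution $\tau$ commuting with $C$. For $g\in G\cap C$ with $g^2=1$, let $C_g$ be the centralizer of $g$ in $C$, and put
\[
F_g=\{y\in Y\mid\tau y=gy\}.
\]
Suppose that each $F_g$ bounds admissibly as a $C_g$-manifold, and that its normal bundle is $C_g$-isomorphic to $F_g\times V_g$ for a representation $V_g$ of $C_g$. Then $Y$ bounds admissibly.
\end{lemma}

\begin{proof}
Let $C$ act on the first factor of $Y\times[-1,1]$, and set $\tau(y,t)=(\tau y,-t)$. If $\tau y=gy$ with $g\in G\cap C$, then $g$ is unique and $g^2=1$, by freeness. So $(G\cap C)\times\langle\tau\rangle$ acts freely away from the disjoint sets $F_g\times\{0\}$. Remove an invariant open tubular neighborhood of their union and divide by $\tau$. The result is an admissible bordism from $Y$ to
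\[
\coprod_{[g]}\ C\times_{C_g}\bigl((F_g\times S(V_g\oplus\R))/\tau\bigr),
\]
where $g$ runs over representatives of the $C$-conjugacy classes.

The map $g\tau$ fixes $F_g\times\{0\}$ and acts by $-1$ on its normal bundle. On the sphere bundle we therefore have $\tau(y,v)=(gy,-gv)$. Write $F_g=\partial W_g$ with $W_g$ an admissible $C_g$-manifold. The same formula defines an involution $\tau$ on $W_g\times S(V_g\oplus\R)$ which commutes with $C_g$. The group $(G\cap C_g)\times\langle\tau\rangle$ acts freely there, because $G\cap C_g$ acts freely on the first factor and $g\tau$ acts as $(\mathrm{id},-1)$. Hence $(W_g\times S(V_g\oplus\R))/\tau$ is admissible. Inducing these manifolds to $C$ fills in the new boundary.
\end{proof}

We now describe the involutions to be used. Let $U=\exp\fu$. Since $\fu$ is a rational ideal, $p\colon X\to B=X/U$ is a torus bundle over a nilmanifold modeled on $L/U$ (a point if $\fu=\fl$). The group $Q$ acts affinely on $B$. For $b=p(x)$ put
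\[
\Lambda_b=\{u\in\fu\mid x\exp u=x\},\qquad T_b=\fu/\Lambda_b.
\]
The lattice $\Lambda_b$ depends only on $b$ because $U$ is abelian, and the torus $T_b$ acts simply transitively on $p^{-1}(b)$. We have
\[
\Lambda_{bl}=\Ad(l^{-1})\Lambda_b,\qquad\Lambda_{qb}=q_*\Lambda_b.
\]
The $2$-torsion subgroups of the $T_b$ therefore form a $Q$-equivariant local system $T[2]$ over $B$. Parallel transport along a path $bl_s$ with $l_0=1$ is induced by $\Ad(l_s^{-1})$. A continuous section $a$ of $T[2]$ over a submanifold $B'\subset B$ defines a fiberwise translation $\tau_a$ of $p^{-1}(B')$ with $\tau_a^2=\mathrm{id}$.

\begin{definition}
A \emph{stage} consists of
\begin{enumerate}
\item a $2$-subgroup $C\subset Q$, and an elementary abelian subgroup $E\subset G\cap C$ which is central in $C$;
\item a $C$-invariant component $B'$ of the fixed set $B^E$;
\item a group $A$ of $C$-invariant continuous sections of $T[2]$ over $B'$, and an epimorphism $\varphi\colon A\to E$.
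\end{enumerate}
The \emph{manifold of the stage} is
\[
Y=\{x\in p^{-1}(B')\mid\tau_ax=\varphi(a)x\text{ for all }a\in A\}.
\]
The stage is \emph{final} if $A$ contains every $C$-invariant continuous section of $T[2]$ over $B'$.
\end{definition}

As $B'$ is connected, a nonzero section vanishes nowhere. In particular $|A|\le2^{\dim\fu}$.

\begin{lemma}\label{tangent}
The manifold $Y$ of a stage is a closed $C$-invariant submanifold of $X$, and $TY=Y\times\fl^E$.
\end{lemma}

\begin{proof}
The set $Y$ is closed. It is invariant because $C$ commutes with each $\tau_a$ and with $E$. Let $L'$ be the connected subgroup with Lie algebra $\fl^E+\fu$. By \eqref{affine}, $L'$ preserves $B^E$. The tangent spaces of $B^E$ equal $(\fl/\fu)^E$, which is the image of $\fl^E$. So $B'$ and $p^{-1}(B')$ are single orbits of $L'$.

For $l\in L'$, $b\in B'$ and $a\in A$, continuity gives $a(bl)=\Ad(l^{-1})a(b)$. It follows that $\tau_a(xl)=(\tau_ax)l$. Let $x\in Y$, and let $l\in L'$ be close to $1$. Comparing with \eqref{affine}, we see that $xl\in Y$ exactly when $\varphi(a)_*(l)=l$ for all $a$. Thus $Y$ coincides with $x\exp(\fl^E)$ near $x$.
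\end{proof}

The last step of the following proof produces a fixed point from a product of involutions. It is an abelian version of the argument for \cite[Lemma 6.1]{H+}; compare also \cite{HR}.

\begin{lemma}\label{final}
The manifold of a final stage is empty.
\end{lemma}

\begin{proof}
Decompose $\fu=\fu_1\oplus\dots\oplus\fu_r$ into the nonzero eigenspaces of $E$, with characters $\chi_i\colon E\to\{\pm1\}$. For $b\in B'$ the group $E$ preserves $\Lambda_b$, so the image of $\fu_i$ in $T_b$ is a subtorus of positive dimension. Both $C$ and $\Ad(L')$ preserve $\fu_i$, where $L'$ is as in the last proof. The $2$-torsion subgroups of these subtori thus form a nonzero $C$-invariant local subsystem of $T[2]$ over $B'$.

The monodromy of this subsystem consists of unipotent maps of an $\F_2$-vector space, so it is a $2$-group. A $2$-group acting linearly on a nonzero finite $\F_2$-vector space fixes a nonzero vector. Hence the space of continuous sections of the subsystem is nonzero, and for the same reason it contains a nonzero $C$-invariant section $a_i$. The stage is final, so $a_i\in A$. Put $g_i=\varphi(a_i)$.

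Suppose that $x\in Y$. Then $g_ix=\tau_{a_i}x\ne x$, so $g_i\ne1$. Form a directed graph on $\{1,\dots,r\}$ with an arrow $i\to j$ whenever $\chi_j(g_i)=-1$, loops being allowed. Since $G$ acts faithfully on $\fu$, an arrow leaves each vertex. Let $J$ be the vertex set of a shortest directed cycle. Each $j\in J$ receives exactly one arrow from $J$, since a second arrow would produce a shorter cycle. Therefore
\[
g=\prod_{i\in J}g_i
\]
acts by $-1$ on $\fu_J=\bigoplus_{j\in J}\fu_j$. In particular $g\neq1$.

We have $g=\varphi(a)$ for $a=\sum_{i\in J}a_i$, so $gx=\tau_ax=x\exp u$ for some $u\in\fu_J$. By \eqref{affine},
\[
g\bigl(x\exp(u/2)\bigr)=x\exp(u)\exp(-u/2)=x\exp(u/2).
\]
This contradicts the freeness of the action of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
We claim that the manifold $Y$ of every stage bounds admissibly as a $C$-manifold, and we prove this by downward induction on $|A|$. Lemma \ref{final} settles the final stages, which include all stages with $|A|=2^{\dim\fu}$.

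If the stage is not final, choose a $C$-invariant continuous section $c\notin A$. The involution $\tau=\tau_c$ commutes with $C$ and with every $\tau_a$, so it preserves $Y$. We check the hypotheses of Lemma \ref{cylinder}.

Let $g\in G\cap C$ with $g^2=1$, and put $E'=\langle E,g\rangle$. Since $\tau$ preserves fibers, $F_g$ lies over the fixed set of $g$ in $B'$. Each component $B''$ of that fixed set is a component of $B^{E'}$. Let $C''$ be its stabilizer in $C_g$, and note that $E'$ is a central subgroup of $C''$. Restriction to $B''$ is injective on $A'=A\oplus\langle c\rangle$. Extend $\varphi$ to $\varphi'\colon A'\to E'$ by $\varphi'(c)=g$. Then $(C'',E',B'',A',\varphi')$ is a stage with $|A'|=2|A|$, and its manifold $Y''$ is the part of $F_g$ over $B''$.

It follows that $F_g$ is a disjoint union of manifolds $C_g\times_{C''}Y''$, so it bounds admissibly by induction. By Lemma \ref{tangent}, its normal bundle in $Y$ is $F_g\times(\fl^E/\fl^{E'})$. Lemma \ref{cylinder} now proves the claim.

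Take the stage in which $C$ is a Sylow $2$-subgroup of $Q$, $E=1$, $B'=B$ and $A=0$. Its manifold is $X$. By Lemma \ref{sylow}, $X$ bounds admissibly as a $Q$-manifold. Hence the action of $H$ on $M=X/G$ bounds.
\end{proof}

The proof shows in addition that the holonomy covering $X\to M$, with its action of $Q$, extends over the null-bordism.

\begin{remark}\label{diag}
Suppose that $q_*^2=1$ for all $q\in Q$. Then an ideal as in Theorem \ref{ideal} always exists. Take $\fu$ maximal among the invariant rational abelian ideals, and let $\fc$ be its centralizer. If $\fc\ne\fu$, then $\fc/\fu$ meets the center of $\fl/\fu$ in a nonzero invariant rational subspace. Each $q_*$ differs from a rational automorphism by an inner one, so the $q_*$ act on this subspace as commuting rational involutions. A common rational eigenline would enlarge $\fu$. Hence $\fc=\fu$. If now $g\in G$ is the identity on $\fu$, then $g_*v-v\in\fc=\fu$ for all $v\in\fl$. So $g_*$ is unipotent and of finite order, and $g=1$.
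\end{remark}

\begin{remark}
The proof of Lemma \ref{sylow} applies to any finite group, with $G=1$. Together with Theorem \ref{positive}, it shows that a smooth action of a finite group on an almost flat manifold bounds whenever the Sylow $2$-subgroups are elementary abelian and all isotropy groups are $2$-groups.
\end{remark}

\section{Every other finite group has an action which does not bound}\label{examples}

We start with the cyclic group of order four. Let $\mathcal H=\R^2\times\R$ be the Heisenberg group, with product
\[
(v,s)(v',s')=(v+v',\ s+s'+v_1v_2'-v_2v_1').
\]
In this section $X$ denotes the nilmanifold $(\Z^2\times\Z)\bs\mathcal H$, a circle bundle over $\R^2/\Z^2$. It has commuting affine transformations
\[
r(v_1,v_2,s)=(-v_2,v_1,s),\qquad\tau(v,s)=(v,s+\tfrac12),
\]
of orders four and two. Let $C_0$ and $C_1$ be the fibers over $(0,0)$ and $(\frac12,\frac12)$.

\begin{lemma}\label{heis}
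The involutions $\tau$ and $r^2\tau$ act freely on $X$. Moreover $\Fix(r)=C_0$ and $\Fix(r\tau)=\Fix(r^3\tau)=C_1$.
\end{lemma}

\begin{proof}
The map $\tau$ rotates every fiber by half a turn. The fibers preserved by $r^2$ lie over the points $v\in\frac12\Z^2$. For such $v$ we have $(2v,0)(-v,s)=(v,s)$, so $r^2$ fixes these fibers pointwise. Hence $r^2\tau$ has no fixed point.

The only fibers preserved by $r$ are $C_0$ and $C_1$. On $C_0$ it is the identity. On $C_1$ it equals $\tau$, because
\[
(1,0,0)\,(-\tfrac12,\tfrac12,s)=(\tfrac12,\tfrac12,s+\tfrac12).
\]
The remaining statements follow.
\end{proof}

So $r$ fixes two points of the base torus but only one circle of $X$. Our examples exploit this loss of parity.

\begin{lemma}\label{four}
For each even $d\geq2$ there is an infranilmanifold $M_d$ of dimension $d+2$ with an affine transformation $h$ of order four, having the following property. The $d$-dimensional part $F$ of $\Fix(h)$ has normal bundle $\lambda\oplus\lambda$, where $\lambda$ is a real line bundle with $w_1(\lambda)^d[F]=1$.
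\end{lemma}

\begin{proof}
Let $B=B_{d-2}$ and $z=z_{d-2}$ be as in Lemma \ref{bott}. Let $\wt B\to B$ be the double covering given by $z$, with deck transformation $\iota$. (For $d=2$ it consists of two points.) On $\wt B\times X\times\R/\Z$ define
\begin{align*}
\alpha(b,\xi,\theta)&=(b,\,r^2\xi,\,\theta+\tfrac12),&
\beta(b,\xi,\theta)&=(b,\,\tau\xi,\,-\theta),\\
\gamma(b,\xi,\theta)&=(\iota b,\,\xi,\,-\theta),&
h(b,\xi,\theta)&=(b,\,r\xi,\,\theta).
\end{align*}
These affine maps commute, and $\Delta=\langle\alpha,\beta,\gamma\rangle\cong(\Z/2)^3$. The group $\Delta$ acts freely. Indeed, an element involving $\gamma$ moves every point of $\wt B$, the element $\alpha$ moves every point of $\R/\Z$, and $\beta$ and $\alpha\beta$ move every point of $X$ by Lemma \ref{heis}. Thus
\[
M_d=(\wt B\times X\times\R/\Z)/\Delta
\]
is a connected infranilmanifold modeled on $\R^{d-2}\times\mathcal H\times\R$. The map $h$ induces an affine transformation of it, which has order four since $h^2\notin\Delta$.

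The fixed set of this transformation is the image of the union of the sets $\Fix(h\delta)$, $\delta\in\Delta$. Such a set is empty if $\delta$ involves $\gamma$, or if $\delta=\alpha$. By Lemma \ref{heis} the remaining ones are
\begin{gather*}
\Fix(h)=\wt B\times C_0\times\R/\Z,\\
\Fix(h\beta)=\wt B\times C_1\times\{0,\tfrac12\},\qquad
\Fix(h\alpha\beta)=\wt B\times C_1\times\{\tfrac14,\tfrac34\}.
\end{gather*}
The last two have dimension $d-1$. Hence
\[
F=(\wt B\times C_0\times\R/\Z)/\Delta.
\]
Use $v\in\R^2$ as a normal coordinate along $C_0$. Then $\alpha$ acts on $v$ by $-1$, while $\beta$ and $\gamma$ fix $v$. So the normal bundle of $F$ is $\lambda\oplus\lambda$, where $\lambda$ is given by the character of $\Delta$ with kernel $\langle\beta,\gamma\rangle$.

Let $y$ generate $H^1(C_0/\tau)$. Let $\mu$ be the line bundle over $B\times(C_0/\tau)$ given by the character $\beta,\gamma\mapsto-1$, so that $w_1(\mu)=y+z$. Both $\beta$ and $\gamma$ act on $\R/\Z$ by the same reflection. Therefore $(\wt B\times C_0\times\R/\Z)/\langle\beta,\gamma\rangle$ is the circle bundle $S(\mu\oplus\R)$, and $\alpha$ is its antipodal map. It follows that $F=P(\mu\oplus\R)$, and that $\lambda$ is the tautological bundle. Since $y^2=0$ and $z^{d-1}=0$, formula \eqref{proj} gives
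\[
w_1(\lambda)^d[F]=(y+z)^{d-1}[B\times(C_0/\tau)]=(d-1)\,z^{d-2}[B]=1.\qedhere
\]
\end{proof}

For $d=2$ we get a $4$-manifold with holonomy group $(\Z/2)^2$. The fixed set of $h$ consists of two circles and one Klein bottle, and the normal bundle of the Klein bottle has $w_2\ne0$. By Lemma \ref{fixed} this action of $\Z/4$ does not bound. In particular, the hypothesis on the ideal in Theorem \ref{ideal} cannot be omitted.

To pass to larger groups we use multiplicative induction, as in \cite{BD}. Let $K\subset H$ have index $m$, and let $K$ act effectively and affinely on an infranilmanifold $M$. Put
\[
\widehat M=\{f\colon H\to M\mid f(ka)=kf(a)\text{ for all }k\in K,\ a\in H\},
\]
with $(a'f)(a)=f(aa')$. Evaluation at coset representatives identifies $\widehat M$ with the infranilmanifold $M^m$. The group $H$ acts by permuting the factors and applying elements of $K$, so the action is effective and affine. It is isometric for the product metric if $K$ acts isometrically. The fixed points of $H$ are the constant maps with value in $M^K$. Thus
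\begin{equation}\label{norm}
\widehat M^H=M^K,\qquad T\widehat M|_{M^K}\cong(TM|_{M^K})^{\oplus m},
\end{equation}
where the second formula is an isomorphism of the underlying vector bundles.

\begin{theorem}\label{negative}
Let $H$ be a finite group.
\begin{enumerate}
\item If $H$ has an element of odd prime order, then it has an effective isometric action on a flat torus which does not bound.
\item If $H$ has an element of order four, then it has an effective affine action on an infranilmanifold which does not bound.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $K\subset H$ have odd prime order $\ell$. Let it permute cyclically the coordinates of the flat torus
\[
M=\{t\in(\R/\Z)^\ell\mid t_1+\dots+t_\ell=0\}.
\]
There are exactly $\ell$ fixed points. By \eqref{norm}, $H$ acts on the flat torus $\widehat M$ with an odd number of fixed points. Lemma \ref{fixed}, with $d=0$, shows that this action does not bound.

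(ii) Let $K\subset H$ be cyclic of order four and index $m$. Put $d=2m$, and take $M=M_d$, $F$ and $\lambda$ from Lemma \ref{four}. By \eqref{norm}, $F$ is the $d$-dimensional part of $\widehat M^H$, and its normal bundle $\nu$ in $\widehat M$ satisfies
\[
TF\oplus\nu\cong(TF\oplus\lambda\oplus\lambda)^{\oplus m}.
\]
Consequently
\[
w(\nu)\,w(TF)^{1-m}=(1+w_1(\lambda))^{d}.
\]
The component of degree $d$ on the left is a polynomial in the Stiefel--Whitney classes of $F$ and $\nu$. It equals $w_1(\lambda)^d$, which is nonzero on $[F]$. By Lemma \ref{fixed}, the action on $\widehat M$ does not bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{flat}]
In Theorem \ref{main}, (iii) implies (i) by Theorem \ref{positive}, and (i) clearly implies (ii). If (ii) holds, Theorem \ref{negative} shows that $H$ has no element of order four or of odd prime order. Every element then has order at most two, which gives (iii).

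Isometries of a flat manifold are affine, and its holonomy group acts faithfully on the abelian Lie algebra $\fl$. So isometric actions of $2$-groups bound, by Theorem \ref{ideal} with $\fu=\fl$. The converse is Theorem \ref{negative}(i).
\end{proof}

All the bordisms above are unoriented. We do not know whether every orientation-preserving action of $(\Z/2)^k$ on an oriented almost flat manifold extends over an oriented null-bordism.

\end{document}
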